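\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\bc}{\bm c}
\newcommand{\bg}{\bm g}
\newcommand{\bp}{\bm p}
\newcommand{\bs}{\bm s}
\newcommand{\bu}{\bm u}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\balpha}{\bm\alpha}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bsigma}{\bm\sigma}

\title{Order-optimal Codes for Tandem Duplications\\ of Arbitrary Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Data stored in DNA is exposed to tandem duplications, which insert a copy of a substring next to the original. Codes for these errors usually restrict either the lengths of the duplications or the ways in which they interact. This paper considers $t$ duplications of arbitrary lengths, which may be nested or overlapping and can lengthen the stored word by a factor of $2^t$. We show that on words without long repeated substrings, their effect can be confined to $O(t)$ segments of total length $O(t\log n)$. Over every fixed alphabet, we construct a deterministic polynomial-time code with redundancy $O(t\log n)$ that corrects any $t$ duplications, insertions, deletions, and substitutions. This order is optimal for all $t\le 2n/\log_q n$, where $q$ is the alphabet size. More precisely, we prove that the optimal redundancy for $t$ duplications lies asymptotically between $t\max\{\log_q(n/t),\frac12\log_q t\}$ and twice this quantity.
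\end{abstract}

\section{Introduction}
When DNA is used as a storage medium, particularly inside living cells, the stored sequence mutates as it is replicated. Besides insertions, deletions, and substitutions, it suffers \emph{tandem duplications}~\cite{jain}. For example, $\mathsf{ACGT}$ may become $\mathsf{ACG\underline{ACG}T}$ and then $\mathsf{ACGA\underline{GA}CGT}$. These two duplications have lengths 3 and 2, and the second copies a substring created by the first.

Most duplication-correcting codes assume a restriction on the lengths. For a constant number $t$ of duplications of one fixed length, the optimal redundancy at block length $n$ is $(1+o(1))t\log_q n$ symbols~\cite{kt,lenz}. Any number of duplications of length at most 3 can be corrected~\cite{jain}, even together with a substitution~\cite{tf}. At the other extreme, one redundant symbol corrects a single duplication of length at least $4\lceil\log_q n\rceil+1$~\cite{gpv1}, and several long duplications can be corrected if they do not interfere with one another~\cite{gpv2}. Disjoint or equal-length duplications are treated in~\cite{ys}.

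Much less is known for the fourth of the models listed in~\cite{gpv1}, in which the lengths are arbitrary. The closest work is that of Haeupler and Shahrasbi~\cite{hs}, whose efficient codes correct $\Theta(n/\log n)$ block replications. These codes use a large constant alphabet and have redundancy linear in $n$. The binary block-edit codes of Cheng et al.~\cite{block} allow sublinear redundancy, but they pay for every inserted symbol, and one duplication may insert $n$ symbols. A greedy argument that counts the positions and lengths of the duplications gives an inefficient code with redundancy $4t\log_q n+O(t^2)$. To our knowledge, neither the order of the optimal redundancy for general $t$ nor an efficient code attaining it has been available.

We resolve both questions. First, for every fixed $q\ge2$ and all $t\le n$, we construct a deterministic polynomial-time code with redundancy $O(t\log n)$ that corrects any $t$ errors, each of which is a duplication of any length or an edit of a substring of logarithmic length (Theorem~\ref{thm:code}). Second, we show that for $t\le 2n/\log_q n$ the optimal redundancy $\rho(n,t)$ for $t$ duplications satisfies
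\[
(1-o(1))\Phi\le\rho(n,t)\le(2+o(1))\Phi,\qquad
\Phi=t\max\Big\{\log_q\frac nt,\ \frac12\log_q t\Big\}
\]
(Theorem~\ref{thm:bounds}). Since $\Phi\ge\frac t3\log_q n$, the construction is order-optimal. The main difficulty is that the copy inserted by one duplication may itself be copied and altered exponentially many times. We overcome it by following the first occurrence of each stored symbol, which localizes the errors.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:channel} proves the localization results, and Section~\ref{sec:codes} gives the code and the bounds on the redundancy. Section~\ref{sec:conc} concludes with the questions that remain open.

\section{Notation and Preliminaries}\label{sec:pre}
Fix $q\ge2$ and let $\Sigma_q=\{0,\dotsc,q-1\}$. Logarithms are in base $q$ unless a base is shown. Implied constants depend only on $q$. We assume that $n$ is sufficiently large and that $1\le t\le n$. Throughout,
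\[
k=\lceil2\log_2n\rceil+2,\qquad \kappa=7k.
\]
A \emph{$\lambda$-window} of a string is a substring of length $\lambda$ at a specified position. A string is \emph{$\lambda$-repeat-free}~\cite{rf} if its $\lambda$-windows spell distinct strings. Two given $k$-windows of a uniformly random string agree with probability $q^{-k}$, so at least $\frac78q^n$ strings of length $n$ are $k$-repeat-free.

A \emph{tandem duplication} (TD) replaces $\balpha\bu\bbeta$ by $\balpha\bu\bu\bbeta$. Its \emph{segment} $\bu$ may have any positive length. Let $D^t(\bx)$ be the set of \emph{descendants} obtained from $\bx$ by at most $t$ successive TDs. A code $\mathcal C\subseteq\Sigma_q^n$ corrects $t$ TDs if the sets $D^t(\bx)$, $\bx\in\mathcal C$, are disjoint. The least redundancy $n-\log|\mathcal C|$ of such a code is $\rho(n,t)$.

An \emph{edit} replaces a substring of length at most $k$ by a string of length at most $k$. Insertions, deletions, and substitutions are special cases. An \emph{error} is a TD or an edit. Two strings are \emph{$d$-close} if they can be written as
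\[
\bg_0\bu_1\bg_1\dotsm\bu_d\bg_d\quad\text{and}\quad
\bg'_0\bu_1\bg'_1\dotsm\bu_d\bg'_d,\qquad
\sum_i(|\bg_i|+|\bg'_i|)\le dk,
\]
where any of the factors may be empty. We call the $\bu_i$ the \emph{common pieces}.

We use two standard tools. The first is the Reed--Solomon \emph{syndrome}. A vector with $\mathrm{poly}(n)$ entries of $O(\log n)$ bits each has a syndrome of $O(d\log n)$ bits, which allows it to be recovered in polynomial time from any vector at Hamming distance at most $d$. The second is a \emph{small-bias generator}~\cite{nn}. For $1/\epsilon\le\mathrm{poly}(n)$, it expands a random seed of $O(\log n)$ bits into $\mathrm{poly}(n)$ bits in polynomial time. Any $r$ affine equations over $\mathbb F_2$ in these bits, with independent linear parts, hold together with probability at most $2^{-r}+\epsilon$.

\section{Channels with $t$ TDs of arbitrary lengths}\label{sec:channel}
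In this section we show that the effect of $t$ errors on a repeat-free string is local in two senses. The receiver can compute a string that is $O(t)$-close to the input, and two inputs with a common descendant differ only in segments of small total length.

Label each symbol of the input $\bx$ by its position. Copies inherit their labels, and symbols inserted by edits have no label. A window is \emph{straight} if its labels are $i,i+1,\dotsc,j$, in which case it spells $x_i\dotsm x_j$. Otherwise it is \emph{broken}.

Suppose that a TD has its segment at positions $[a,b]$. The new string is the prefix of the old string ending at $b$, followed by its suffix starting at $a$. The \emph{$\lambda$-seam} of the TD consists of the $\lambda$ symbols on each side of the point where these two parts meet. The $\lambda$-seam of an edit consists of the inserted string and the $\lambda$ symbols on each side of it. Seams are truncated at the ends of the string.

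\begin{lemma}\label{lem:seam}
After a sequence of errors, every broken $\lambda$-window spells a substring of the $\lambda$-seam of one of the errors. After $t$ TDs, the broken $\lambda$-windows spell at most $t(\lambda-1)$ distinct strings.
\end{lemma}
\begin{IEEEproof}
Each error keeps a prefix and a suffix of the old string. A window inside either part was already present with the same labels. Every other window lies in the seam, and for a TD there are at most $\lambda-1$ such windows. The claims follow by induction.
\end{IEEEproof}

Now let $\bz$ be obtained from $\bx$ by TDs only. For $i<j$, the \emph{trace} of $[i,j]$ is the substring of $\bz$ that ends at the first symbol labeled $j$ and starts at the last symbol labeled $i$ before it.

\begin{lemma}\label{lem:trace}
The trace of $[i,j]$ is obtained from $x_i\dotsm x_j$ by a subsequence of the TDs, which we call \emph{internal} to $[i,j]$. The segment of each internal TD lies strictly between the first and last symbols of the current trace.
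\end{lemma}
\begin{IEEEproof}
Suppose the trace occupies $[f,g]$ and the next TD has segment $[a,b]$. There are three cases.
\begin{enumerate}
\item If $b\ge g$, the prefix ending at $g$ is unchanged, and so is the trace.
\item If $b<g$ and $a\le f$, the prefix ending at $b$ has no label $j$, and the suffix starting at $a$ contains the old trace. Hence the trace moves $b-a+1$ places to the right and is otherwise unchanged.
\item If $f<a\le b<g$, the TD acts inside the trace and copies neither label $i$ nor label $j$. This is an internal TD.
\end{enumerate}
\end{IEEEproof}

Duplication roots are not unique in general~\cite{jain}, so we preprocess the output in a different way. The \emph{skeleton} $S(\bz)$ is obtained from $\bz$ by deleting each symbol $z_j$ for which the $2\kappa$-window of $\bz$ ending at $j$ spells the same string as an earlier window of $\bz$.

\begin{theorem}\label{thm:skeleton}
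There is an absolute constant $C_0$ with the following property. If $\bx$ is a $\kappa$-repeat-free string of any length and $\bz$ is obtained from $\bx$ by at most $t$ errors, then $S(\bz)$ is $C_0t$-close to $\bx$.
\end{theorem}
\begin{IEEEproof}
In this proof, windows and seams have parameter $\lambda=2\kappa$. For each position $i\ge2\kappa$ of $\bx$, we follow a straight window $W_i$ that ends at the first symbol labeled $i$. Under a TD, $W_i$ stays in place or moves as in the first two cases of Lemma~\ref{lem:trace}. In the third case we declare it lost. Under an edit, $W_i$ survives if it lies in the kept prefix or the kept suffix, and is lost otherwise.

A window lost to a TD contains the first symbol of the segment. A window lost to an edit contains one of the two symbols adjacent to the replaced substring. Since these windows are straight, the indices lost to one error lie in at most two intervals of length $2\kappa$.

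Let $e_i$ be the position in $\bz$ at which a surviving $W_i$ ends. Each error preserves the order of the ends and shifts all ends beyond some point by the same amount. Thus $e_i$ increases with $i$. Moreover, $e_{i+1}=e_i+1$ whenever both windows survive, with at most $t$ exceptions.

Next consider the windows of $\bx$ whose strings occur in a given seam. The seam has length at most $5\kappa$, so the starting offsets of its windows split into at most four ranges of $\kappa$ consecutive values. Two windows from one range overlap in more than $\kappa$ symbols. If both occur in $\bx$, repeat-freeness forces them to have the same relative position in $\bx$ as in the seam. The corresponding indices therefore lie in at most four intervals of length $\kappa$.

Call $i$ \emph{good} if $W_i$ survives and its string occurs in no seam. By Lemma~\ref{lem:seam}, every occurrence of this string in $\bz$ is then straight, and so ends with label $i$. Hence $W_i$ is the first occurrence, and the symbol $z_{e_i}=x_i$ is kept in $S(\bz)$.

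All positions of $\bx$ outside $O(t)$ intervals of length $O(k)$ are good. These remaining positions split into $O(t)$ intervals on which the $e_i$ are consecutive. They give common pieces of $\bx$ and $S(\bz)$, in the same order, of total length $|\bx|-O(tk)$. Finally, $S(\bz)$ has one symbol for each distinct window of $\bz$, together with at most $2\kappa-1$ initial symbols. By Lemma~\ref{lem:seam}, $|S(\bz)|\le|\bx|+O(tk)$, which completes the proof.
\end{IEEEproof}

\begin{example}
For illustration, use windows of length 2 in place of $2\kappa$. Consider three overlapping TDs,
\[
01234\to0123\underline{123}4\to01231\underline{31}234\to012313\underline{2313}1234 .
\]
The distinct windows of the output, in order of first occurrence, are $01,12,23,31,13,32,34$. The skeleton is $0123\,\underline{132}\,4$, which differs from the input by one short insertion.
\end{example}

The second result describes pairs of inputs that the channel can confuse.

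\begin{theorem}\label{thm:local}
Let $\bx,\by\in\Sigma_q^n$ be $k$-repeat-free and let $\bz\in D^t(\bx)\cap D^t(\by)$. Then
\[
\bx=\bc_0X_1\bc_1\dotsm X_h\bc_h,\qquad
\by=\bc_0Y_1\bc_1\dotsm Y_h\bc_h,
\]
where $X_e\ne Y_e$ and $\sum_e|X_e|=\sum_e|Y_e|\le6tk$. Each pair $X_e,Y_e$ has a common descendant reached by $a_e$ and $b_e$ TDs, respectively, with $\sum_ea_e\le t$ and $\sum_eb_e\le t$. These TDs are among those that produce $\bz$, and they keep their lengths.
\end{theorem}
\begin{IEEEproof}
Prepend $k$ copies of one new symbol to all three strings, and append $k$ copies of another. These symbols take part in no TD, and $\bx$ and $\by$ remain $k$-repeat-free. The string $\bz$ has two labelings, one from $\bx$ and one from $\by$. For each TD in the derivation from $\bx$, \emph{mark} the two positions of $\bx$ that label the first and last symbols of its segment. Mark positions of $\by$ in the same way.

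Call a string of length $k$ \emph{spoiled} if it is spelled by a window of $\bx$ or $\by$ that contains a mark, or by a window of $\bz$ that is broken in either labeling. By Lemma~\ref{lem:seam}, at most $4tk+2tk=6tk$ strings are spoiled. An \emph{anchor} is an unspoiled substring of $\bx$ of length $k$.

The window of an anchor has no mark and hence no internal TD. Its trace is therefore an occurrence of the anchor in $\bz$. This occurrence is also straight in the labeling from $\by$, so the anchor occurs in $\by$. By symmetry, $\bx$ and $\by$ have the same anchors, including their first and last $k$-windows. In either labeling, all occurrences of an anchor in $\bz$ carry the same labels. So its first occurrence is its trace. First occurrences of labels appear in increasing order. It follows that the anchors have the same order in $\bx$ and $\by$, namely the order of their first occurrences in $\bz$.

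Let $\bw,\bw'$ be consecutive anchors. Their \emph{gap} in $\bx$ is the substring after the end of $\bw$ and before the start of $\bw'$; it is empty if they touch or overlap. Let $T$ be the trace of the interval of $\bx$ from the start of $\bw$ to the end of $\bw'$. No segment starts or ends at a label belonging to an anchor. By induction, every TD internal to this interval therefore acts between the prefix $\bw$ and the suffix $\bw'$ of the current trace. If the gap is empty, there is no such TD and $|T|\le2k$. Otherwise $T=\bw Z\bw'$, where $Z$ is a descendant of the gap, and $|T|>2k$.

The trace $T$ ends with the first occurrence of $\bw'$ in $\bz$. It starts with the last occurrence of $\bw$ that begins before the end of $T$. This description does not mention labels, so the same $T$ arises from $\by$. Thus either both gaps are empty and $\bw,\bw'$ have the same relative position in $\bx$ and $\by$, or both gaps are nonempty and have the common descendant $Z$.

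Let $X_e,Y_e$ be the pairs of unequal gaps. The gaps are disjoint, and a TD acting on a gap has its marks there, so no TD is counted twice. Every position in a gap starts a spoiled window, and these windows spell distinct strings. Hence $\sum_e|X_e|\le6tk$.
\end{IEEEproof}

One consequence is that sufficiently long duplications need almost no redundancy, even if they interfere with one another.

\begin{corollary}
The $k$-repeat-free strings of length $n$ form a code with redundancy less than 1 that corrects any $t$ TDs of lengths greater than $6tk$.
\end{corollary}
\begin{IEEEproof}
If two distinct codewords had a common descendant, at least one TD would act on $X_1$ or on $Y_1$. The first TD on that side would have length at most $6tk$.
\end{IEEEproof}

\section{Error-correcting codes}\label{sec:codes}
We now use Theorem~\ref{thm:skeleton} to construct an efficient code. We then bound the optimal redundancy from both sides, using Theorem~\ref{thm:local} for the upper bound.

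\subsection{Code construction}
A codeword consists of a repeat-free form of the message followed by a protected sketch of it. The sketch is supplied by the next lemma, which is proved in Section~\ref{sec:sketch}.

\begin{lemma}\label{lem:sketch}
For $1\le d=O(n)$, every $k$-repeat-free $\bx\in\Sigma_q^n$ has a sketch of $O(d\log n)$ bits from which $\bx$ can be recovered, given any string that is $d$-close to $\bx$. Both the sketch and the recovery are computed deterministically in time $\mathrm{poly}(n)$.
\end{lemma}

To make a message $\bu\in\Sigma_q^n$ repeat-free, we add to it, modulo $q$, a binary mask $r_1\dotsm r_n$ from a small-bias generator with $\epsilon=2^{-k}$. If the $k$-windows at $i<j$ of the result agree, then for each $0\le a<k$ we have $r_{i+a}=r_{j+a}$ exactly when $u_{i+a}=u_{j+a}$. These are $k$ independent equations. Some pair of windows therefore agrees with probability at most $\binom n22^{1-k}\le\frac14$, and a suitable seed can be found by exhaustive search.

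We protect the sketch with an MDS code whose symbols are separated by markers, a technique used for short duplications in~\cite{tf}. Here each block also carries its index, since whole blocks may be duplicated.

\begin{construction}\label{con:code}
Given $\bu\in\Sigma_q^n$, find a seed whose mask turns $\bu$ into a $k$-repeat-free string $\bx$. Write this seed and the sketch of $\bx$, with $d=2C_0t$, as $N_0=O(t)$ elements of $\mathbb F_{2^k}$. Encode them as a Reed--Solomon codeword $(v_1,\dotsc,v_N)$ of length $N=N_0+16t$. Let $\bsigma=0^{k+1}1$, and let $\langle\cdot\rangle$ denote a $k$-bit representation. The codeword is
\[
\bc=\bx B_1B_2\dotsm B_N,\qquad
B_j=\bsigma\,\langle j\rangle\,1\,\langle v_j\rangle\,1 .
\]
\end{construction}

\begin{theorem}\label{thm:code}
Construction~\ref{con:code} has redundancy $O(t\log n)$ and corrects any sequence of at most $t$ errors. The encoder is deterministic and runs in time $\mathrm{poly}(n)$. The decoder is deterministic, reads the output $\bz$ once, and uses time $|\bz|\,\mathrm{poly}(n)$ and memory $\mathrm{poly}(n)$.
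\end{theorem}
\begin{IEEEproof}
The redundancy is $N(3k+4)=O(t\log n)$. The Reed--Solomon code exists because $N=O(n)$ and $2^k\ge4n^2$.

The decoder first collects the distinct substrings of $\bz$ that have the form of a block. Consider how one error changes this set. The windows of length $3k+4$ that it destroys start in a range of at most $4k+4$ consecutive positions, as do the windows that it creates. Occurrences of $\bsigma$ cannot overlap, so at most four blocks are lost and at most four are gained. For each $j$, the decoder reads $v_j$ from any block with index $j$, and guesses it if there is none. At most $8t$ values are wrong. Reed--Solomon decoding then returns the seed and the sketch.

We next check that $\bc$ is $\kappa$-repeat-free. The string $\bx$ does not contain $0^{k+1}$, so $\bsigma$ occurs in $\bc$ only at the starts of blocks. Suppose two $\kappa$-windows agree. If one of them contains a whole block, its index fixes the positions of both. Otherwise, since $\kappa\ge2(3k+4)$, both windows begin with $k$ symbols of $\bx$, and these fix their positions.

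By Theorem~\ref{thm:skeleton}, $S(\bz)$ is $C_0t$-close to $\bc$. Corresponding positions in the common pieces differ by at most $C_0tk$. Hence $S(\bz)$, truncated to at most $n$ symbols, is $2C_0t$-close to $\bx$. Lemma~\ref{lem:sketch} recovers $\bx$, and subtracting the mask gives $\bu$.

While reading $\bz$, the decoder stores only the skeleton and the distinct windows seen so far. By Lemma~\ref{lem:seam}, these occupy $\mathrm{poly}(n)$ space.
\end{IEEEproof}

\subsection{Construction of the sketch}\label{sec:sketch}
In this subsection $\bx\in\Sigma_q^n$ is $k$-repeat-free, and the decoder holds a string $\by$ that is $d$-close to $\bx$. We recover $\bx$ in blocks of decreasing length, as in~\cite{ims,cjlw}, using the self-matching hashes and monotone matchings of~\cite{cjlw}. The parameters are chosen so that a constant number of stages suffices.

Let $m=\lceil k/\log_2k\rceil$ and $L_j=km^j$ for $0\le j\le7$. Then
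\[
4n^2\le k^m\le\mathrm{poly}(n),\qquad 3k^7\le L_7\le k^8 .
\]
Divide $\bx$ into consecutive \emph{$L$-blocks} of length $L$, the last of which may be shorter. An \emph{$L$-estimate} is a string of length $n$ that agrees with $\bx$ on all but $O(d)$ of these blocks.

For any string, let $w_i$ be its $k$-window starting at $i$, read as an integer. Let $p$ be the least prime that divides none of the nonzero differences $w_i-w_j$ with $|i-j|\le R$. The \emph{$R$-color} of $i$ is $(p,\,w_i\bmod p)$; this is a form of the color reduction of~\cite{linial}. The differences have $O(Rk)$ prime factors in total, so $p=O(Rk\log(Rk))$. In $\bx$, repeat-freeness gives
\begin{equation}\label{eq:color}
w_j\not\equiv w_i\pmod p\qquad\text{whenever }0<|i-j|\le R .
\end{equation}
Colors distinguish nearby positions. Distant positions are handled by the following hash.

\begin{lemma}\label{lem:hash}
In time $\mathrm{poly}(n)$ one can find a function $H$ on $\Sigma_q^k$, with $O(\log k)$-bit values and an $O(\log n)$-bit description, that has the following property. Let $i_1<\dotsb<i_m$ and $i'_1<\dotsb<i'_m$ be window positions in $\bx$, with each sequence contained in an interval of length $k^9$. If $H(w_{i_r})=H(w_{i'_r})$ for all $r$, then $i_r=i'_r$ for some $r$.
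\end{lemma}
\begin{IEEEproof}
Let the values have $\beta=\lceil20\log_2k\rceil$ bits. The table of $H$ has $\mathrm{poly}(n)$ bits, which we draw from a small-bias generator with $\epsilon=k^{-20m}$. Suppose $i_r\ne i'_r$ for all $r$. The map $i_r\mapsto i'_r$ is increasing and has no fixed point, so its graph is a union of disjoint paths. The windows of $\bx$ are distinct, so the equalities of hash values form $\beta m$ independent equations. They hold with probability at most $2k^{-20m}$.

There are at most $n^2k^{18m}$ pairs of sequences, and $2n^2k^{-2m}<1$. Thus a good seed exists. Both the seeds and the pairs of sequences can be enumerated in polynomial time.
\end{IEEEproof}

\begin{lemma}\label{lem:coarse}
There is a syndrome of $O(d\log n)$ bits that, together with $\by$, yields an $L_7$-estimate.
\end{lemma}
\begin{IEEEproof}
Order the $k$-colors, of which there are at most $k^6$. A window position is a \emph{landmark} if its color is smaller than those of all other window positions within distance $k$ (compare~\cite{cm}). In any string, landmarks are more than $k$ apart, and being a landmark depends only on the symbols within distance $3k$. By~\eqref{eq:color}, a window position of $\bx$ that is not a landmark has a position of smaller color within distance $k$. Repeating this step reaches a landmark within distance $k^7$. So every full $L_7$-block contains a landmark.

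Give each landmark $i$ the record $(w_{i'},w_i,i-i')$, where $i'$ is the previous landmark. The first landmark gets the record $(\bot,w_i,i)$. Call a position of $\bx$ or $\by$ \emph{interior} if it lies in a common piece, at distance at least $3k$ from both ends. The interior landmarks of the two strings correspond. The other positions form $O(d)$ intervals of total length $O(dk)$, and so contain $O(d)$ landmarks. A record whose two landmarks are interior to the same piece belongs to both strings. The two sets of records therefore differ in $O(d)$ elements.

There are $\mathrm{poly}(n)$ possible records, and we store a syndrome of the indicator vector of those of $\bx$. The decoder recovers these records. Since the windows are distinct, it can chain the records to find the position and window of every landmark of $\bx$.

For each full block, the decoder picks a landmark in it, looks for a landmark of $\by$ with the same window, and copies the block from $\by$ with that alignment. If this is impossible, it fills the block arbitrarily. The result is correct unless the block contains a non-interior position, or its chosen window is that of a non-interior landmark of $\by$. There are $O(d)$ such blocks.
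\end{IEEEproof}

\begin{lemma}\label{lem:refine}
For $0\le j<7$, there is a syndrome of $O(d\log n)$ bits that, together with $H$, $\by$, and an $L_{j+1}$-estimate, yields an $L_j$-estimate.
\end{lemma}
\begin{IEEEproof}
Put $L=L_j$ and $R=2mL=2L_{j+1}\le k^9$. The \emph{signature} of a full $L$-block starting at $i$ consists of $H(w_i)$ and the $R$-color of $i$. It has $O(\log k)$ bits. Combine the signatures within each $L_{j+1}$-block into one entry of $O(m\log k)=O(\log n)$ bits. An entry depends only on the symbols within distance $3L_{j+1}$ of its block. The given estimate thus determines all but $O(d)$ entries correctly, and a syndrome corrects the rest.

By dynamic programming, the decoder finds a largest order-preserving matching of full $L$-blocks to disjoint $L$-windows of $\by$. A block may be matched to a window only if the first $k$ symbols of the window have the hash value and the residue specified by its signature. The decoder copies each matched window into its block and fills the other blocks arbitrarily.

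The blocks inside common pieces give a matching of size $n/L-O(d)$, so the chosen matching is at least this large. Discard the $O(d)$ matches whose windows do not lie inside common pieces. Each remaining window corresponds to an $L$-window of $\bx$. We obtain increasing sequences $i_1,i_2,\dotsc$ and $i'_1,i'_2,\dotsc$, where the block at $i_r$ is matched to the window of $\bx$ at $i'_r$. Each sequence describes disjoint windows that cover all but $O(dL)$ positions of $\bx$.

If fewer than $m$ matches remain, then $n/L=O(d)$, because $n/L\ge2m$, and there is nothing to prove. Otherwise cover the matches by groups of $m$ consecutive ones, with only the last two groups allowed to overlap. Call a group \emph{heavy} if its blocks or its windows span more than $R$ positions of $\bx$. Such a span contains more than $mL$ uncovered positions. Hence the heavy groups contain $O(d)$ matches in total.

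In any other group, Lemma~\ref{lem:hash} gives an $r$ with $i_r=i'_r$. Every match $s$ in that group then has $|i_s-i'_s|\le R$. The residues agree, so~\eqref{eq:color} forces $i_s=i'_s$. All but $O(d)$ blocks are therefore copied correctly.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sketch}]
The sketch consists of the description of $H$, the syndrome of Lemma~\ref{lem:coarse}, the seven syndromes of Lemma~\ref{lem:refine}, and a syndrome of the vector of $k$-blocks of $\bx$. The first eight syndromes yield an $L_0$-estimate. Since $L_0=k$, the last one corrects its $O(d)$ wrong blocks.
\end{IEEEproof}

\subsection{Optimal redundancy}
We now bound $\rho(n,t)$. Let
\[
M=\big\lceil\sqrt{\log n}\,\big\rceil,\qquad \ell=2^MkM=q^{O(M)} .
\]
For the upper bound we must count confusable strings. Their common descendants can be exponentially long, so we describe only the $\ell$-windows of these descendants.

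\begin{lemma}\label{lem:count}
Let $a,b\le t$ and $|X|\le6tk$. At most $t^aq^{O(tM+M^2)}$ strings $Y$ satisfy $|Y|\le6tk$ and $D^a(X)\cap D^b(Y)\ne\varnothing$.
\end{lemma}
\begin{IEEEproof}
For each such $Y$, fix a common descendant $Z$ and its two derivations. Pad $X$ with $\ell$ blanks on each side, and let $\mathcal N$ be the set of distinct $\ell$-seams in the derivation from $X$. Each half of a seam is an $\ell$-window of the string before that TD. By Lemma~\ref{lem:seam}, it is specified by a pointer into the padded $X$ or into an earlier seam. A pointer has at most $10t\ell$ values.

Suppose $|\mathcal N|=r$. Under any of the $r!$ numberings of $\mathcal N$, the list of $2r$ pointers determines the numbered seams, because the dependencies are acyclic. The number of possible sets $\mathcal N$ is therefore at most
\[
\sum_{r\le a}\frac{(10t\ell)^{2r}}{r!}\le(100\ell^2t)^a\sum_{r\ge0}\frac{t^r}{r!}\le t^aq^{O(tM)} .
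\]

It remains to describe $Y$ given $\mathcal N$. For each TD in the derivation from $Y$, mark the first label of its segment, counting marks with multiplicity. Cut $Y$ into at most $6t/M+1$ intervals of length at most $kM$, and scan each of them. Whenever a symbol would raise the current number of marks above $M$, make it a singleton interval and restart the count. This gives $O(t/M+1)$ intervals, each of which is a singleton or has at most $M$ marks.

By Lemma~\ref{lem:trace}, the trace of a non-singleton interval arises from it by at most $M$ TDs, and so has length at most $\ell$. The trace thus occurs in $X$ or in a member of $\mathcal N$. The content of the interval is determined by a pointer to this occurrence, its length, and the positions and lengths of the TDs to be undone. This leaves $10t\ell\cdot\ell^{O(M)}=q^{O(M^2)}$ possibilities for each interval, and $q^{O(tM+M^2)}$ in all.
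\end{IEEEproof}

For the lower bound we need large families of confusable strings. The next lemma is a quantitative form of a computation of Green and Rees~\cite{gr} for idempotent semigroups, combined with a parsing in the manner of Lempel and Ziv~\cite{lz}.

\begin{lemma}\label{lem:join}
Let $U=\bp X\bs$ and $V=\bp Y\bs$ have length $N$, with $|\bp|=|\bs|=g$. Suppose that each of $\bp$ and $\bs$ contains every symbol occurring in $U$ or $V$. For every integer $r\ge1$, the strings $U$ and $V$ have a common descendant that each reaches by at most $2(N+g)/r+4r(q^r+1)+2$ TDs.
\end{lemma}
\begin{IEEEproof}
If a string has the prefix $\balpha\bu\bbeta$, duplicating $\bu\bbeta$ gives a string with the prefix $\balpha\bu\bbeta\bu$. One TD can thus extend a prefix by any of its substrings. Let $F$ be a string over the symbols of $\bp$, and cut it into phrases of length $r$. Starting from $\bp$, append a phrase by one TD if it has appeared before, and symbol by symbol otherwise. At most $q^r+1$ phrases, including a shorter last one, are of the second kind. So $\bp$ has a descendant with prefix $\bp F$, reached by at most $\phi(|F|)$ TDs, where $\phi(v)=v/r+r(q^r+1)$. The mirror image of this statement holds for $\bs$.

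Write $\Rightarrow$ for a sequence of TDs. There are strings $J,J'$ such that $\bp\Rightarrow UJ$ within $\phi(N)$ steps and $\bs\Rightarrow J'\bp\bs$ within $\phi(g)$ steps. Put $P=\bp XJ'\bp\bs\,UJ$. Then
\[
\bp\Rightarrow UJ\to UUJ\Rightarrow P,\qquad
U\Rightarrow\bp XJ'\bp\bs\to\bp XJ'\bp\bs\,\bp\bs\Rightarrow P\bs .
\]
Each of these derivations uses at most $\phi(N)+\phi(g)+1$ TDs. By symmetry, there is a string $Q$ with $\bs\Rightarrow Q$ and $V\Rightarrow\bp Q$ within the same bound. Now $U\Rightarrow P\bs\Rightarrow PQ$ and $V\Rightarrow\bp Q\Rightarrow PQ$.
\end{IEEEproof}

\begin{theorem}\label{thm:bounds}
For $1\le t\le2n/\log n$, let $\Phi=t\max\{\log(n/t),\frac12\log t\}$. Then
\[
\Phi-O(t\log\log n)\le\rho(n,t)\le2\Phi+O\big(t\sqrt{\log n}\big).
\]
In particular, $\rho(n,t)=\Theta(t\log n)$ uniformly in this range.
\end{theorem}
\begin{IEEEproof}
\emph{Upper bound.} Form a graph on the $k$-repeat-free strings of length $n$, joining distinct $\bx$ and $\by$ if $D^t(\bx)\cap D^t(\by)\ne\varnothing$. For each edge, fix a decomposition from Theorem~\ref{thm:local}. Call the pair $X_e,Y_e$ \emph{small} if $a_e+b_e\le M$ and $|X_e|,|Y_e|\le kM$, and \emph{large} otherwise. At most $14t/M$ pairs are large. Let $a$ and $b$ be the sums of $a_e$ and $b_e$ over the large pairs. Name the endpoints so that $a\le b$, and orient the edge from $\bx$ to $\by$.

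We count the out-neighbors of a fixed $\bx$. Every pair uses at least one TD, so the number $s$ of small pairs is at most $2t-a-b\le2(t-a)$. Their starting positions can be chosen in at most
\[
\binom ns\le\Big(\frac nt\Big)^s\frac{t^s}{s!}\le\Big(\frac nt\Big)^{2(t-a)}\exp(t)
\]
ways. For a small pair, $Y_e$ is found by applying $a_e$ TDs to $X_e$ and then undoing $b_e$ TDs, all on strings of length at most $\ell$. The lengths and these operations have $\ell^{O(t)}=q^{O(tM)}$ possibilities in total.

If there are large pairs, then $M\le14t$. Their positions and lengths have $n^{O(t/M)}=q^{O(tM)}$ possibilities. Apply Lemma~\ref{lem:count} to the concatenation of the large $X_e$ and that of the large $Y_e$. It leaves $t^aq^{O(tM)}$ choices for the contents of the large $Y_e$.

Summing over $a$, $b$, and $s$, we find that every out-degree is at most
\[
\Delta=\max_{0\le a\le t}t^a\Big(\frac nt\Big)^{2(t-a)}q^{O(tM)}=q^{2\Phi+O(tM)} .
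\]
The average degree is at most $2\Delta$, so there is an independent set of size at least $\frac78q^n/(2\Delta+1)$. This set corrects $t$ TDs.

\emph{Lower bound $t\log(n/t)$.} We use sphere packing. A string with $v$ runs has $\binom{v+t-1}{t}\ge(v/t)^t$ descendants obtained by exactly $t$ TDs of length 1. Only $q^{n-\Omega(n)}$ strings have fewer than $n/4$ runs. A code therefore has at most $q^{n+t}(4t/n)^t+q^{n-\Omega(n)}$ words. Since $t\log(n/t)=o(n)$, we get $\rho(n,t)\ge t\log(n/t)-O(t)$.

\emph{Lower bound $\frac t2\log t$.} We may assume that $t$ exceeds a large constant. For a large $N$, put $\delta=1/\log N$ and $g_j=\lceil N\delta^j\rceil$. We decompose a string of length $N$ recursively, starting with the whole string as a piece of depth 0.

Consider a piece of depth $j$. Let $A$ be its set of symbols and let $g=g_{j+1}$. As long as more than $2g$ symbols remain, and the first $g$ or the last $g$ of them miss a member of $A$, cut off those $g$ symbols as a piece of depth $j+1$. The final \emph{remainder} either has length at most $2g$, or has the form $\bp X\bs$, where $\bp$ and $\bs$ have length $g$ and each contains all of $A$. In the latter case we call $X$ a \emph{core}.

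Pieces of depth $j$ use at most $q-j$ distinct symbols, so $j<q$. They are disjoint and have length $g_j$, so there are at most $\delta^{-j}$ of them. The remainders thus partition the string into at most $\log^qN$ parts. The number of symbols outside the cores is at most $\sum_{j<q}2\delta^{-j}g_{j+1}=O(\delta N)$.

The \emph{type} of the string records the positions of its remainders and cores, and all symbols outside the cores. There are $q^{O(N/\log N)}$ types. Given two strings of the same type, apply Lemma~\ref{lem:join} separately to each remainder that has a core, with $r=\lfloor\log N-(q+3)\log\log N\rfloor$. For some constant $C$, both strings reach a common descendant within
\[
\frac{2N+O(\delta N)}{r}+O(rq^r\log^qN)\le\frac{2N}{\log N}\Big(1+C\,\frac{\log\log N}{\log N}\Big)
\]
TDs.

Take $N=\lfloor\frac t2(\log t-C\log\log t)\rfloor$. Then $t\le N\le n$, and the last expression is at most $t$. A codeword is consequently determined by its last $n-N$ symbols and the type of its first $N$ symbols. Hence
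\[
\rho(n,t)\ge N-O(N/\log N)=\frac t2\log t-O(t\log\log t).
\]
The final claim follows from $\frac t3\log n\le\Phi\le t\log n$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We determined the order of the redundancy needed to correct $t$ tandem duplications of arbitrary lengths, over every fixed alphabet and for all $t\le2n/\log n$. We also gave a deterministic polynomial-time code that attains this order and corrects edits as well. Both the code and the upper bound on $\rho(n,t)$ rest on the fact that duplications preserve the order of first occurrences. For repeat-free inputs, this confines their effect to $O(t\log n)$ symbols, however long the output becomes.

Our bounds on $\rho(n,t)$ differ asymptotically by a factor of two, and we have not determined the leading constant. We have also not optimized the constant in the redundancy of Construction~\ref{con:code} or the exponent in its running time, both of which are large. Finally, a duplication that inserts its copy far to the left of the original changes the order of first occurrences, so such interspersed duplications would require a different analysis.

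\end{document}
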